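# Weighted V-statistics of nonstationary time series: limit laws and Berry–Esseen bounds for arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit laws of weighted V-statistics of nonstationary time series when the weights form an arbitrary symmetric matrix and the kernel need not be smooth. If the rows of the normalized matrix are uniformly small and the dependence measures of the kernel are summable, the statistic is asymptotically an explicit polynomial of degree two in independent Gaussian variables. Both hypotheses are sharp. We also obtain a necessary and sufficient condition for asymptotic normality, a Berry–Esseen bound of optimal order, and a bound of optimal order on characteristic functions in the noncentral case. The results apply to local estimators and smoothed periodograms over the whole range of bandwidths.

## 1. Introduction

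Let $X_1,\dots,X_n$ be a stretch of a nonstationary time series. This paper concerns the distribution of

$$V_n=\sum_{j=1}^n\sum_{k=1}^n w_{jk}H(X_j,X_k),\tag{1}$$

where $H$ is a symmetric kernel and $W=(w_{jk})$ is a symmetric matrix that may change with $n$. Kernel estimators of time-varying parameters, $L^2$ specification tests and smoothed periodograms have this form. In each case the weights contain a bandwidth, so the assumptions on $W$ decide which bandwidths a theory covers.

The delicate case is that of a degenerate kernel. Normalize $\sum w_{jk}^2\asymp1$, and let $\theta_n$ be the spectral norm of $W$. Theorem 3 of Zhou (2014) approximates the law of $V_n-EV_n$ by that of a weighted sum of centered $\chi^2(1)$ variables, and his Corollary 2 gives asymptotic normality when $\theta_n\to0$. These results assume that:

- the rows of $W$ have total variation $o(n^{-1/4}\log^{-2}n)$;
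- the kernel has an absolutely convergent Fourier representation;
- the series is piecewise locally stationary, with geometrically decaying dependence and nonsingular long-run covariances.

They give no rate. For independent data, by contrast, the weights need no smoothness [de Jong (1987)], and the normal approximation of a quadratic form has error $O(\theta_n)$ [Götze and Tikhomirov (2002)].

Our aim is to close this gap. Theorem 1 identifies the law of $V_n$ under one condition on the normalized weights, namely that the largest row norm tends to zero. The kernel may be discontinuous, and local stationarity is not needed. The approximating law contains linear Gaussian terms that do not appear for smooth weights. Proposition 3 shows that the condition on the weights is necessary and that the dependence condition is sharp. Theorem 2 is a Berry–Esseen bound that gives the error $O(\theta_n)$ for time series, with no logarithmic loss. Theorem 3 gives rates in the noncentral case.

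The main idea is to replace strong approximation of partial sums, which forces smoothness of the weights, by an approximate Gaussian integration by parts formula (Lemma 3). We prove it for a class of statistics that is stable under the resolvent of an operator attached to $V_n$. This yields a differential equation for the characteristic function.

For independent data, universality of polynomials with small influences goes back to Rotar' (1979). Bhattacharya et al. (2022) describe limit laws of quadratic chaos without that restriction. Kolmogorov bounds appear in Shao and Zhang (2019), Privault and Serafin (2022) and Döbler (2023). Liu et al. (2026) find the sharp noncentral rates for unweighted degenerate U-statistics of i.i.d. data.

For stationary series, Hsing and Wu (2004) treat nondegenerate weighted U-statistics and Leucht (2012) treats unweighted degenerate ones. Wu and Shao (2007) and Liu and Wu (2010) study quadratic forms with Toeplitz weights. Lee and Subba Rao (2017) allow nonstationary mixing data with banded weights. Berry–Esseen bounds under dependence are given by Cai, Shao and Zhang (2026) for locally dependent variables, and by Jirak and Wu (2026) for Studentized sums and nondegenerate U-statistics. We know of no earlier result for degenerate kernels, general weights and dependence of infinite range.

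Several of our tools are borrowed. The dependence measures adapt the couplings of Hsing and Wu (2004) and Wu (2005). Approximation by finite windows is used for U-statistics by Borovkova, Burton and Dehling (2001). Covariance identities based on resampling are central to Chatterjee (2008), and differential equations for characteristic functions to Tikhomirov (1980). The monotonicity argument in the proof of Theorem 2 is due to Shao and Zhang (2019). The last step of Lemma 3 is a block version of the Skorohod isometry used by Privault and Serafin (2022).

Section 2 introduces the model and the approximating law. Section 3 treats limit laws and Section 4 treats rates. Section 5 gives applications, and Section 6 contains the proofs.

## 2. Preliminaries

We write $\|Y\|_p=(E|Y|^p)^{1/p}$ and $\mathrm i=\sqrt{-1}$. The Lévy–Prokhorov and Kolmogorov distances between the laws of two variables are denoted by $\pi$ and $d_K$. The variables $Z_0,Z_1,\dots$ are i.i.d. standard normal and independent of the data. Constants $C$ depend only on the conditions in force, and never on $n$ or the weights.

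### 2.1. Time series and statistics

Let $\varepsilon=(\varepsilon_a)_{a\in\mathbb Z}$ be independent random elements, with joint law $P$ on a product space $\Omega$. Let $X_j=G_j(\varepsilon)$ take values in any measurable space. All objects may depend on $n$, which we often suppress. We study

$$S=\sum_j v_j\{g_j(X_j)-Eg_j(X_j)\}+\sum_{j,k}w_{jk}\{H_{jk}(X_j,X_k)-EH_{jk}(X_j,X_k)\},\tag{2}$$

where $w_{jk}=w_{kj}$, $H_{jk}(x,y)=H_{kj}(y,x)$ and $EH_{jk}(x,X_k)=0$ for almost every $x$. Put $\sigma^2=ES^2$.

By Hoeffding's decomposition, $V_n-EV_n$ always has the form (2). Indeed, let $H_{jk}$ be $H$ centered in each argument under the laws of $X_j$ and $X_k$, and take $v_j=2\sum_k|w_{jk}|$ and $v_jg_j(x)=2\sum_kw_{jk}EH(x,X_k)$. For a degenerate kernel we take $v_j=0$.

Throughout, the weights are scaled so that

$$\sum_j r_j^2\le1,\qquad\text{where } r_j^2=v_j^2+\sum_kw_{jk}^2.\tag{3}$$

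Define

$$\rho_n^2=\sum_jr_j^4,\qquad \nu_n^2=\sum_jv_j^2+\sum_{j,k}\frac{w_{jk}^2}{(1+|j-k|)^2}.\tag{4}$$

Then $\max_jr_j^2\le\rho_n\le\max_jr_j$. If $v=0$, then $\rho_n\le\theta_n$.

### 2.2. Dependence measures

Let $\tilde\varepsilon,\varepsilon',\varepsilon''$ be independent copies of $\varepsilon$, and put $\tilde X_j=G_j(\tilde\varepsilon)$ and $I_{j,m}=\{a:|a-j|<m\}$. Obtain $X'_{j,m}$ from $X_j$ by replacing the innovations outside $I_{j,m}$ with those of $\varepsilon'$. Obtain $X''_{j,m}$ from $X_j$, and $\tilde X''_{j,m}$ from $\tilde X_j$, in the same way using $\varepsilon''$.

For $m\ge1$, let $\delta(m,p)$ be the supremum, over $n,j,k$ and $h\ge m$, of the $L^p$ norms of

$$H_{jk}(X_j,\tilde X_k)-H_{jk}(X'_{j,h},\tilde X''_{k,h}),\qquad H_{jk}(X_j,X_k)-H_{jk}(X'_{j,h},X''_{k,h}),\qquad g_j(X_j)-g_j(X'_{j,h}).$$

Let $\delta(0,p)$ be $\delta(1,p)$ plus the supremum of the $L^p$ norms of

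$$H_{jk}(X_j,\tilde X_k),\qquad H_{jk}(X_j,X_k),\qquad g_j(X_j).\tag{5}$$

Define $\tilde\delta(m,p)$ in the same way, using only the first entry of each list. For the statistic (1), Jensen's inequality bounds these measures by four times the corresponding measures of $H$ itself.

### 2.3. The approximating polynomial

The function

$$K(x,y)=\sum_{j,k}w_{jk}H_{jk}(G_j(x),G_k(y)),\qquad x,y\in\Omega,$$

defines a self-adjoint Hilbert–Schmidt operator on $L^2(P)$. Let $\alpha_1,\alpha_2,\dots$ be its nonzero eigenvalues in order of decreasing modulus. Let $\xi_1,\xi_2,\dots$ be orthonormal eigenfunctions, and put $\beta_l=E[S\xi_l(\varepsilon)]$. If the rank is finite, extend both sequences by zeros. For a quadratic form, the $\alpha_l$ are the eigenvalues of $\Sigma^{1/2}W\Sigma^{1/2}$, where $\Sigma$ is the covariance matrix of the data.

Put $e_l=2\alpha_l^2+\beta_l^2$ and $\gamma_l^2=\min\{1,(\sigma^2-\sum_{h<l}e_h)_+/e_l\}$, with $\gamma_l\geq0$, and $\gamma_l=0$ if $e_l=0$. Define

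$$\Pi_n=\sum_{l\ge1}\gamma_l\{\alpha_l(Z_l^2-1)+\beta_lZ_l\}+\beta_0Z_0,\qquad \Pi_n^0=\sum_{l\ge1}\alpha_l(Z_l^2-1),\tag{6}$$

where $\beta_0\ge0$ is chosen so that $\operatorname{Var}\Pi_n=\sigma^2$. Thus $\Pi_n$ takes the terms in order until the variance of $S$ is used up. Any variance left over goes to an independent normal variable.

## 3. Limit laws

We use either of the following conditions.

**(B1)** The squares of the variables (5) are uniformly integrable, and $\sum_{m\ge0}\delta(m,2)<\infty$.

**(B2)** We have $v=0$ and $H_{jk}(x,y)=\langle\phi(x)-E\phi(X_j),A\{\phi(y)-E\phi(X_k)\}\rangle$. Here $\phi$ maps into a real separable Hilbert space and $A$ is a fixed bounded self-adjoint operator. The variables $|\phi(X_j)|^4$ are uniformly integrable, and

$$\sum_{h\in\mathbb Z}\sup_{n,j}\|\phi(X_j)-\phi(X_j^{\{j-h\}})\|_4<\infty,$$

where $X_j^{\{a\}}$ is $X_j$ with $\varepsilon_a$ replaced by $\varepsilon_a'$.

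Condition (B1) imposes no structure on the kernel. Condition (B2) allows stronger dependence when the kernel factorizes. For $H(x,y)=xy$ it is the usual summability of the fourth-order physical dependence measures.

**Proposition 1.** *Under (B1) or (B2), $\sigma^2+\sum_l\alpha_l^2\le C$.*

By rescaling, the degenerate part of $V_n$ has variance at most $C\sum w_{jk}^2$. Thus the smoothness condition and the additional term in Theorem 2 of Zhou (2014) are unnecessary.

**Theorem 1.** *Assume (B1) or (B2). If $\max_jr_j\to0$, then*

$$\pi(S,\Pi_n)\to0.\tag{7}$$

*If in addition $\nu_n\to0$, then $\pi(S,\Pi_n^0)\to0$.*

The second assertion contains Theorem 3 of Zhou (2014); see Proposition 4. The first covers degenerate kernels, nondegenerate kernels and the transition between them.

**Corollary 1.** *Assume (B1) or (B2), and $\max_jr_j\to0$. Then $\pi(S,\sigma Z_0)\to0$ if and only if $\alpha_1\to0$.*

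The next result turns this criterion into a condition on the weights.

**Proposition 2.**

1. *Under (B1), $|\alpha_1|$ is at most $C$ times the spectral norm of $(|w_{jk}|)$.*
2. *Under (B2), $|\alpha_1|\le C\theta_n$.*
3. *Assume (B1), and let the $H_{jk}$ be the centered versions of a fixed kernel $H$. Suppose the $X_j$ have uniformly bounded densities with respect to a fixed probability $\mu$, and $H\in L^2(\mu\otimes\mu)$. Then $\theta_n\to0$ implies $\alpha_1\to0$.*

For degenerate kernels, $\theta_n\to0$ therefore gives asymptotic normality under (B2), for nonnegative weights under (B1), and in the setting of part 3. Some such restriction is needed even for i.i.d. data. If $(s_{jk})$ is a symmetric Hadamard matrix, $w_{jk}=s_{jk}/n$ and $H_{jk}(x,y)=s_{jk}xy$, then $\theta_n=n^{-1/2}$ but the limit is a centered $\chi^2$ law.

The hypotheses of Theorem 1 are sharp in the following sense.

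**Proposition 3.**

1. *Let $v=0$, and take any weights satisfying (3) with $\max_jr_j\not\to0$. Then (7) fails for $H(x,y)=xy$ and some array of independent, centered, uniformly bounded variables.*
2. *Let $\delta_m\downarrow0$ with $\sum\delta_m=\infty$, and take $w_{jk}=1/n$ and $v=0$. There is a model in which the squares of (5) are uniformly integrable, $\sigma$ is bounded and $\delta(m,2)\le2\delta_m$ for $m\ge1$, but (7) fails.*

**Example 1.** The linear terms in (6) cannot be omitted. Let $X_j$ be bounded and i.i.d., with mean 0, variance 1 and third moment $\mu_3\ne0$. Take $H(x,y)=xy$ and $2w_{jk}=n^{-1}+n^{-1/2}1\{j=k\}$. By the bivariate central limit theorem, $2S$ converges in law to $Z_1^2-1+\mu_3Z_1+cZ_0$ for a constant $c$.

For $p\ge3$, the $p$th cumulant of this limit is $2^{p-1}(p-1)!\,(1+p\mu_3^2/4)$. A limit of weighted sums of centered $\chi^2$ variables has cumulants $2^{p-1}(p-1)!\sum_l a_l^p$. Equality for all even $p\geq4$ would force $\max|a_l|=1$, and then $\sum_la_l^p$ would be bounded in $p$. So the conclusion of Zhou's theorem, as stated, is false for general weights.

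## 4. Rates of convergence

Rates require more moments and faster polynomial decay.

**(B3)** $\sum_{m\ge0}(m+1)^{3/2}\delta(m,4)<\infty$.

**(B4)** Condition (B3) holds, and $\sum_{m\ge0}(m+1)^2\tilde\delta(m,8)<\infty$.

Note that (B3) implies (B1). We do not claim that the exponents in (B3) and (B4) are the best possible.

**Theorem 2.** *Under (B3), if $\sigma>0$, then*

$$d_K(S/\sigma,Z_0)\le\frac1{\sigma^2}\Big[5\Big\{\sum_l\alpha_l^2(\alpha_l^2+\beta_l^2)\Big\}^{1/2}+C\rho_n\Big]\le\frac{C(|\alpha_1|+\rho_n)}{\sigma^2}.\tag{8}$$

Combining this with Proposition 2 gives the rate known for independent data.

**Corollary 2.** *Assume (B3), $v=0$ and $\sigma>0$. If (B2) holds or the weights are nonnegative, then $d_K(S/\sigma,Z_0)\le C\theta_n/\sigma^2$.*

For the noncentral case, put $\|K\|_2^2=\sum_l\alpha_l^2$ and

$$\Pi_n^*=\sum_{l\geq1}\{\alpha_l(Z_l^2-1)+\beta_lZ_l\}+\Big(\sigma^2-\sum_{l\ge1}\beta_l^2\Big)^{1/2}Z_0 .$$

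The square root is real by Bessel's inequality. The variance of $\Pi_n^*$ exceeds $\sigma^2$ by $2\|K\|_2^2$.

**Theorem 3.** *Under (B4), for all real $t$,*

$$\big|e^{-t^2\|K\|_2^2}Ee^{\mathrm itS}-Ee^{\mathrm it\Pi_n^*}\big|\le C(1+|t|)^5\rho_n,\tag{9}$$

$$\big|Ee^{\mathrm itS}-Ee^{\mathrm it\Pi_n^0}\big|\le C(1+|t|)^5(\rho_n+\nu_n).\tag{10}$$

The bound (9) compares the laws of $S+\sqrt2\|K\|_2Z_0$ and $\Pi_n^*$. For arbitrary weights, it determines the characteristic function of $S$ to within $O(\rho_n)$ on bounded intervals. We do not obtain a rate for $\Pi_n$ itself. The bound (10) supplies a rate in Zhou's theorem, since his hypotheses imply ours.

**Proposition 4.** *Under the conditions of Theorem 3 of Zhou (2014), with the weights scaled to satisfy (3), conditions (B2) and (B4) hold and $\rho_n+\nu_n\to0$.*

**Example 2 (optimality).** Take $w=0$ and $v_j=n^{-1/2}$, with bounded i.i.d. summands whose third central moment is nonzero. Then $K=0$, and the errors in (8) and (9) have exact order $\rho_n=n^{-1/2}$.

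Next take i.i.d. standard normal data and $H(x,y)=xy$. Let $W$ be $d^{-1/2}$ times the projection onto the vectors that are constant on each of $d$ equal blocks. Then $S$ has the law of $(\chi^2(d)-d)/\sqrt d$. The error in (8) has exact order $d^{-1/2}=\alpha_1=\theta_n$, while $\rho_n=n^{-1/2}$. Hence neither term on the right of (8) can be reduced in order.

**Example 3.** In the noncentral case the Kolmogorov distance need not be $O(\rho_n)$. Let $X_j=(Y_j,\zeta_j)$, with $Y_j$ standard normal and $\zeta_j$ Rademacher, all independent. Put $2S=(n^{-1/2}\sum_jY_j)^2-1+n^{-1/2}\zeta_1$. Then $\rho_n+\nu_n=O(n^{-1/2})$ and $2\Pi_n=Z_1^2-1+n^{-1/2}Z_0$. The variable $2S$ never falls below $-1-n^{-1/2}$, whereas $2\Pi_n$ does so with probability at least $cn^{-1/4}$.

## 5. Applications

### 5.1. Local estimation and nonsmooth kernels

Let $H$ be degenerate and $w_{jk}=\chi\{(j/n-t)/b_n,(k/n-t)/b_n\}/(nb_n)$, where $\chi$ is bounded, symmetric and compactly supported. Then $\rho_n+\nu_n=O\{(nb_n)^{-1/2}\}$. Theorem 1 applies whenever $nb_n\to\infty$, and (10) gives the rate $(nb_n)^{-1/2}$. Zhou (2014) verifies his conditions for smooth $\chi$ and $b_n\gg n^{-1/2}\log^4n$.

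The kernel may be discontinuous. Take $H(x,y)=1\{x+y\le c\}$, and suppose that $X_j+X_k$ and $X_j+\tilde X_k$ have uniformly bounded densities. Suppose also that $\|X_j-X'_{j,m}\|_1\le C\varrho^m$ for some $\varrho<1$. Markov's inequality gives $\delta(m,p)^p\le C(\epsilon+\varrho^m/\epsilon)$ for every $\epsilon>0$. Taking $\epsilon=\varrho^{m/2}$ verifies (B4).

### 5.2. Spectral analysis

Let $X_j$ be real and centered, and put $I_n(\lambda)=|\sum_jX_je^{\mathrm ij\lambda}|^2/(2\pi n)$. For a bounded density $\chi$ on $[-1,1]$ and $1\le m\le n/2$, let

$$\tilde f_n(\lambda)=\int_{-m}^m m^{-1}\chi(u/m)\,I_n(\lambda+2\pi u/n)\,du.$$

Then $\sqrt m\,\tilde f_n(\lambda)$ is a nonnegative definite quadratic form with trace $\sqrt m/(2\pi)$. Parseval's identity gives $\theta_n\le\|\chi\|_\infty/(2\pi\sqrt m)$, so $\sum w_{jk}^2\le\theta_n\operatorname{tr}W\le C$.

Under (B2) with $\phi(x)=x$, the estimator is therefore asymptotically normal whenever $m\to\infty$ and $m\operatorname{Var}\tilde f_n(\lambda)$ stays away from zero. If (B3) also holds, the standardized estimator is within Kolmogorov distance

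$$\frac{Cm^{-1/2}}{m\operatorname{Var}\tilde f_n(\lambda)}$$

of the standard normal law, uniformly in $\lambda\in[0,\pi]$. Proposition 4 of Zhou (2014), which also identifies the limiting variance, requires $m$ to grow more slowly than $n^{1/4}$.

## 6. Proofs

We identify a function $f$ on $\Omega$ with the variable $f(\varepsilon)$, and a function on $\Omega^2$ with its integral operator. Write $\langle f,f'\rangle=\int ff'\,dP$, without conjugation. For $J\subset\mathbb Z$, let $\Delta_Jf=f(\varepsilon)-f(\varepsilon^J)$, where $\varepsilon^J$ equals $\varepsilon'$ on $J$ and $\varepsilon$ elsewhere. Let $E_J$ integrate out $(\varepsilon_a,\varepsilon_a')$ for $a\in J$. Put

$$d_{jk}=|w_{jk}|+|v_j|1\{j=k\},\qquad c_{jk}=|w_{jk}|+r_jr_k+r_j1\{j=k\}.$$

Then $d_{jk}\le c_{jk}$ and $\sum_kc_{jk}^2\le9r_j^2$.

### 6.1. Local forms

An *$m$-local form* $\mathbf U$ is a family of complex functions $u_{jk}=u_{kj}$ on $\Omega$ and $b_{jk}(x,y)=b_{kj}(y,x)$ on $\Omega^2$ with the following properties.

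- **(L1)** $u_{jk}$ has mean zero and depends only on the coordinates in $I_{j,m}\cup I_{k,m}$.
- **(L2)** $b_{jk}(x,y)$ depends only on $x$ in $I_{j,m}$ and $y$ in $I_{k,m}$, and integrates to zero in each argument.
- **(L3)** $u_{jk}(x)=b_{jk}(x,x)$ whenever the *windows* $I_{j,m}$ and $I_{k,m}$ are disjoint.

Its *value* is $U=\sum u_{jk}$ and its *kernel* is $B=\sum b_{jk}$. An $m$-local form is also $m'$-local for $m'\ge m$. Define

$$|\mathbf U|_p=\max_{j,k}\frac{\|u_{jk}\|_p+\|b_{jk}\|_p}{c_{jk}},\qquad[\mathbf U]_m^2=\sum_{|j-k|<18m}(\|u_{jk}\|_2^2+\|b_{jk}\|_2^2),$$

with $0/0=0$. Note that $[\mathbf U]_\infty\le3|\mathbf U|_2$.

Given $m$, split a finite list of indices into *clusters* by joining those at distance less than $6m$. The *territory* of a cluster is the union of $I_{j,3m}$ over its members. Distinct clusters have disjoint territories. If $j$ and $k$ lie in different clusters, then by (L2) and (L3), $u_{jk}$ integrates to zero over the territory of either cluster.

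**Lemma 1.** *Let $\mathbf U$ be $m_1$-local and $\mathbf U'$ be $m_2$-local, and put $m=\max(m_1,m_2)$. Then:*

1. $\|U\|_2+\|B\|_2\le Cm_1[\mathbf U]_\infty$.
2. $|\langle U,U'\rangle-2\operatorname{tr}BB'|\le Cm_1m_2[\mathbf U]_m[\mathbf U']_m$.
3. *For every index set $D$, $\|\sum_{k\in D}u_{jk}\|_4\le Cm_1^{1/2}|\mathbf U|_4\,r_j$.*
4. *$\|\Delta_JU\|_4\le Cm_1^{1/2}|\mathbf U|_4\sum r_j$, where the sum is over the $j$ whose window meets $J$.*

*Proof.* Cluster the list $(j,k,j',k')$ and compare the three numbers

$$\langle u_{jk},u'_{j'k'}\rangle,\qquad\iint b_{jk}b'_{j'k'},\qquad\iint b_{jk}b'_{k'j'}.$$

All three vanish if some cluster is a singleton, or if the clusters are $\{j,k\}$ and $\{j',k'\}$. If the clusters are $\{j,j'\}$ and $\{k,k'\}$, the first equals the second and the third vanishes. The remaining pairing is symmetric to this one.

Take $\mathbf U'$ to be the conjugate of $\mathbf U$. Each entry is then orthogonal to all but $Cm_1^2$ others, which proves part 1.

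In general, the first number equals the sum of the other two unless there is only one cluster. Hence deleting all entries with $|j-k|\ge18m$ from both forms does not change $\langle U,U'\rangle-2\operatorname{tr}BB'$. Part 2 now follows from part 1 and the Cauchy–Schwarz inequality.

For part 3, at most $4m_1$ windows meet $I_{j,m_1}$, and these terms are handled by the triangle and Cauchy–Schwarz inequalities. Split the other $k$ into residue classes modulo $2m_1$. Given the innovations in $I_{j,m_1}$, the terms in one class are independent and centered. By the Marcinkiewicz–Zygmund inequality, their sum has $L^4$ norm at most $C(\sum\|u_{jk}\|_4^2)^{1/2}$. Add the classes by Cauchy–Schwarz.

Part 4 follows from part 3, since only entries with a window meeting $J$ are affected by $\Delta_J$. ∎

A *series* $\mathbf U$ is a sequence of $2^s$-local forms $\mathbf U^s$, $s\ge0$. Its value and kernel are the sums of those of its terms. Put $N(\mathbf U)=\sum_s2^{5s/2}|\mathbf U^s|_4$.

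To represent $S$, let $\mathbf S^{[m]}$ be the $m$-local form with

$$b_{jk}=w_{jk}E[H_{jk}(X'_{j,m},\tilde X''_{k,m})\mid\varepsilon,\tilde\varepsilon]$$

and with $u_{jk}$ the centered version of

$$E[w_{jk}H_{jk}(X'_{j,m},X''_{k,m})+1\{j=k\}v_jg_j(X'_{j,m})\mid\varepsilon].$$

Set $\mathbf S^0=\mathbf S^{[1]}$ and $\mathbf S^s=\mathbf S^{[2^s]}-\mathbf S^{[2^{s-1}]}$ for $s\geq1$. Under (B1), the series $\mathbf S$ has value $S$ and kernel $K$. By Jensen's inequality, its entries satisfy

$$\|u^s_{jk}\|_p+\|b^s_{jk}\|_p\le A_{s,p}\,d_{jk},\qquad\|b^s_{jk}\|_p\le\tilde A_{s,p}|w_{jk}|,\tag{11}$$

where $A_{s,p}=C\delta(\lfloor2^{s-1}\rfloor,p)$ and $\tilde A_{s,p}=C\tilde\delta(\lfloor2^{s-1}\rfloor,p)$. Since the dependence measures are nonincreasing,

$$\text{(B1)}\Rightarrow\sum_s2^sA_{s,2}\le C,\qquad\text{(B3)}\Rightarrow\sum_s2^{5s/2}A_{s,4}\le C,\qquad\text{(B4)}\Rightarrow\sum_s2^{3s}\tilde A_{s,8}\le C.\tag{12}$$

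**The proofs of Theorems 2 and 3 use only (11) and (12).** They therefore apply to any real series with these bounds.

For a bounded operator $M$ with $\langle Mf,f'\rangle=\langle f,Mf'\rangle$, let $Q_M$ be the centered version of $\langle K(\varepsilon,\cdot),MK(\varepsilon,\cdot)\rangle$.

**Lemma 2.** *Assume (B3) and let $p=4$, or assume (B4) and let $p=8$.*

1. *For $y\in L^2(P)$, the function $Ky$ is the value of a series with zero kernel, whose $s$th term has $|\cdot|_p$ at most $C2^{s/2}\tilde A_{s,p}\|y\|_2$.*
2. *The variable $Q_M$ is the value of a series $\mathbf Q$ with kernel $KMK$. The $(j,k)$ entries of $\mathbf Q^s$ have $L^{p/2}$ norm at most $C\|M\|2^{s/2}\tilde A_{s,p}\,r_jr_k$. In particular,*

$$[\mathbf Q^s]_m\le C\|M\|2^{s/2}\tilde A_{s,p}\,m^{1/2}\rho_n.\tag{13}$$

*Proof.* Put $z_j^s(x)=\sum_kb^s_{jk}(x,\cdot)$. This is a centered $L^2(P)$-valued function of the coordinates in $I_{j,2^s}$, and $K(x,\cdot)=\sum_{s,j}z_j^s(x)$. Its summands are orthogonal when $|k-k'|\ge2^{s+1}$, so

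$$\|z_j^s(x)\|_2^2\le2^{s+2}\sum_k\|b_{jk}^s(x,\cdot)\|_2^2.$$

By Minkowski's inequality, $z_j^s$ has $L^p$ norm at most $C2^{s/2}\tilde A_{s,p}r_j$.

For part 1, take $\langle z_j^s,y\rangle$ as the entry $u_{jj}$ of the $s$th term, and let all other entries be zero. For part 2, take

$$\sum_{\max(s_1,s_2)=s}\langle z_j^{s_1}(x),Mz_k^{s_2}(x')\rangle$$

as the entry $b_{jk}(x,x')$, and its centered restriction to $x=x'$ as $u_{jk}$. The bound follows from Cauchy–Schwarz and (12). Finally, $\sum_{|j-k|<18m}r_j^2r_k^2\le Cm\rho_n^2$, which gives (13). ∎

### 6.2. Approximate integration by parts

Let $\mathbf U$ be $m_1$-local. Put $U_j=\sum_ku_{jk}$, $J_j=I_{j,3m_1}$ and $\Delta_j=\Delta_{J_j}$. Then $E_{J_j}u_{jk}=0$ for every $k$. This follows from (L2) and (L3) if the two windows are disjoint. Otherwise both windows lie in $J_j$, and it follows from (L1). Hence, for $f\in L^2(P)$,

$$\tfrac12E_{J_j}[\Delta_ju_{jk}\,\Delta_jf]=E_{J_j}[u_{jk}f],\qquad E[Uf]=\tfrac12\sum_jE[\Delta_jU_j\,\Delta_jf].\tag{14}$$

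For a second form $\mathbf U'$, define

$$T=\tfrac12\sum_j\Delta_jU_j\,\Delta_jU',\qquad T^*=\sum_j|\Delta_jU_j|\,\Delta_jU',$$

$$\Gamma=\langle U,U'\rangle+2(\Lambda-E\Lambda)+2B'U+BU',\qquad\Lambda=\int B(x,\varepsilon)B'(x,\varepsilon)\,P(dx).$$

**Lemma 3.** *If $\mathbf U$ and $\mathbf U'$ are as in Lemma 1, then*

$$\|T-\Gamma\|_2+\|T^*\|_2\le Cm^{5/2}\rho_n|\mathbf U|_4|\mathbf U'|_4.$$

*Proof.* Assume $|\mathbf U|_4=|\mathbf U'|_4=1$. For integers $X,Y$, let $\bar c(X,Y)$ be the sum of $c_{jk}$ over $|j-Xm|\le50m$ and $|k-Ym|\le50m$. Put $\bar r(X)^2=m^2\sum_{|j-Xm|\le50m}r_j^2$. By Cauchy–Schwarz,

$$\sum_Y\bar c(X,Y)^2\le C\bar r(X)^2,\qquad\sum_X\bar r(X)^4\le Cm^5\rho_n^2.\tag{15}$$

*Step 1: cancellation.* For $q=(j,k,j',k')$, put $b^+=b'_{j'k'}+b'_{k'j'}$ and

$$t_q=\tfrac12\Delta_ju_{jk}\,\Delta_ju'_{j'k'},\qquad\lambda_q=\int b_{jk}(x,\varepsilon)\,b^+(x,\varepsilon)\,P(dx),$$

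$$\mu_q=\int u_{jk}(x)\,b^+(x,\varepsilon)\,P(dx),\qquad\mu_q'=\int b_{jk}(x,\varepsilon)\,u'_{j'k'}(x)\,P(dx).$$

Let $R_q$ be the centered version of $t_q-\lambda_q-\mu_q-\mu_q'$. By (14), $T-\Gamma=\sum_qR_q$. Hölder's inequality gives $\|R_q\|_2\le Cc_{jk}c_{j'k'}$. Also, $R_q$ depends only on the coordinates in the territories of $q$.

Call the cluster of $j$ the *root* of $q$, and let $\mathcal N$ be its territory. If the root contains neither $j'$ nor $k'$, all four terms vanish. We discard such $q$. All terms are symmetric in $j'$ and $k'$, so suppose that $j'$ is in the root. Since $J_j\subset\mathcal N$, (14) gives $E_{\mathcal N}t_q=E_{\mathcal N}[u_{jk}u'_{j'k'}]$. Properties (L2) and (L3) then yield the following.

| Root | $E_{\mathcal N}t_q$ | Other terms |
|---|---|---|
| $\{j,j'\}$ | $\lambda_q$ | $\mu_q=\mu_q'=0$ |
| $\{j,j',k\}$ | $\mu_q$ | $\mu_q'=0$ and $E_{\mathcal N}\lambda_q=0$ |
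| $\{j,j',k'\}$ | $\mu_q'$ | $\mu_q=0$ and $E_{\mathcal N}\lambda_q=0$ |

Thus $E_{\mathcal N}R_q=0$ in these cases. If the root contains all four indices, then $E_{\mathcal N}R_q=ER_q=0$. Moreover, if $k$ or $k'$ is a singleton cluster, each of the four terms integrates to zero over its territory, and so does $R_q$.

*Step 2: counting.* Cluster the eight indices of two lists $q$ and $\tilde q$. Regard the clusters as vertices and the four index pairs as edges, allowing loops. Both edges of $q$ have an end at the vertex $O$ that contains its root. Both edges of $\tilde q$ have an end at the corresponding vertex $\tilde O$.

By Step 1, $E[R_q\overline{R_{\tilde q}}]=0$ unless all of the following hold:

- no vertex is a singleton;
- $O$ contains an index of $\tilde q$;
- $\tilde O$ contains an index of $q$.

Each vertex lies within $50m$ of some $Xm$. So each of the finitely many possible graphs contributes at most $C$ times the sum, over integer labels of its vertices, of the product of $\bar c$ over its edges.

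Suppose $O=\tilde O$, with label $X$. Every edge is either a loop at $O$ or one of $g\ge2$ edges from $O$ to a common vertex. By (15), $\bar c(X,X)\le C\bar r(X)$ and $\sum_Y\bar c(X,Y)^g\le C\bar r(X)^g$. The contribution is at most $C\sum_X\bar r(X)^4$.

Suppose $O\ne\tilde O$, with labels $X$ and $Y$. Then one edge of each list joins $O$ to $\tilde O$. The other two edges start at $O$ and $\tilde O$ respectively. Either they end in $\{O,\tilde O\}$, or both end at one third vertex. In both cases (15) bounds their contribution by $C\bar r(X)\bar r(Y)$. The total is at most

$$C\sum_{X,Y}\bar c(X,Y)^2\,\bar r(X)\bar r(Y)\le C\sum_{X,Y}\bar c(X,Y)^2\,\bar r(X)^2\le C\sum_X\bar r(X)^4.$$

Hence $\|T-\Gamma\|_2^2\le Cm^5\rho_n^2$.

*Step 3: the term $T^*$.* Let $\tau_X$ be the part of $T^*$ with $(X-1)m<j\le Xm$, and put $\mathcal N_X=I_{Xm,4m}$. Exchanging $\varepsilon$ and $\varepsilon'$ on $J_j$ reverses the sign of the $j$th summand. Therefore $E_{\mathcal N_X}\tau_X=0$. The projections $E_{\mathcal N_X}$ commute, so

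$$\|T^*\|_2^2=\sum_{X,Y}E\big[(\tau_X-E_{\mathcal N_Y}\tau_X)\overline{(\tau_Y-E_{\mathcal N_X}\tau_Y)}\big]\le\sum_{X,Y}\|\tau_X-E_{\mathcal N_Y}\tau_X\|_2^2.$$

For $j$ in block $X$, parts 3 and 4 of Lemma 1 give $\sum_j\|\Delta_jU_j\|_4\le C\bar r(X)$ and $\|\Delta_jU'\|_4\le C\bar r(X)$. Hence $\|\tau_X\|_2\le C\bar r(X)^2$, which handles the terms with $|X-Y|\le10$.

If $|X-Y|>10$, no window meets both $\mathcal N_X$ and $\mathcal N_Y$. Resampling $(\varepsilon,\varepsilon')$ on $\mathcal N_Y$ then affects only entries with one index near $Xm$ and the other near $Ym$. In $L^4$, the changes in the $\Delta_jU_j$ sum to at most $C\bar c(X,Y)$, and each $\Delta_jU'$ changes by at most $C\bar c(X,Y)$. Thus

$$\|\tau_X-E_{\mathcal N_Y}\tau_X\|_2\le C\bar c(X,Y)\bar r(X).$$

Now (15) completes the proof. ∎

For two series, define $T$, $T^*$ and $\Gamma$ by summing over all pairs of terms. The formula for $\Gamma$ is bilinear and so is unchanged. Lemma 3 gives

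$$\|T-\Gamma\|_2+\|T^*\|_2\le C\rho_nN(\mathbf U)N(\mathbf U').\tag{16}$$

Below, $\Delta_{j,s}$ denotes resampling on $I_{j,3\cdot2^s}$.

### 6.3. Rates

**Proof of Theorem 2.** Fix $z$, and let $f$ be the bounded solution of

$$f'(x)-xf(x)=1\{x\le z\}-P(Z_0\le z).$$

Then $|f'|\le1$, $|xf(x)|\le1$, and $xf(x)$ is nondecreasing [Chen, Goldstein and Shao (2011), Lemma 2.3]. Put $g(x)=xf(x)+1\{x>z\}$. Up to a constant, $f'$ is the difference of the two nondecreasing summands of $g$. Hence, for all real $x$ and $h$,

$$|f(x)-f(x-h)-hf'(x)|\le h\{g(x)-g(x-h)\}.$$

Let $Y=S/\sigma$, and form $T$, $T^*$ and $\Gamma$ with $\mathbf U=\mathbf U'=\mathbf S$. Apply (14) to each $\mathbf S^s$ and the function $f(Y)$. This gives

$$\big|E[Yf(Y)]-\sigma^{-2}E[Tf'(Y)]\big|\le\frac1{2\sigma^2}\sum_{s,j}E\big[|\Delta_{j,s}S_j^s|\,\Delta_{j,s}S\,\Delta_{j,s}g(Y)\big]=\frac{E[T^*g(Y)]}{\sigma^2}.$$

The equality follows by exchanging $\varepsilon$ and $\varepsilon'$ on the resampled set. Since $|g|\le2$,

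$$\sigma^2d_K(Y,Z_0)\le E|T-\sigma^2|+2E|T^*|.$$

Here $\Gamma=\sigma^2+2Q_I+3KS$, with $I$ the identity operator. By (16), the right side is at most $2\|Q_I\|_2+3\|KS\|_2+C\rho_n$.

Apply Lemma 1(2) to each pair of terms of the series for $Q_I$, and use (13). We obtain

$$\|Q_I\|_2^2\le2\operatorname{tr}K^4+C\rho_n^2\sum_{s,s'}2^{3(s+s')/2}\,2^{\max(s,s')}\tilde A_{s,4}\tilde A_{s',4}\le2\sum_l\alpha_l^4+C\rho_n^2.$$

Also $\|KS\|_2^2=\sum_l\alpha_l^2\beta_l^2$. This proves the first inequality in (8). The second follows because $\sigma+\|K\|_2\le C$ by Lemma 1(1) and (12). ∎

**Proof of Theorem 3.** Define

$$\ell(t;\alpha,\beta)=-\mathrm it\alpha-\tfrac12\log(1-2\mathrm it\alpha)+t^2\alpha^2-\frac{\mathrm it^3\alpha\beta^2}{1-2\mathrm it\alpha}.$$

The variable $\alpha(Z_1^2-1)+\beta Z_1$ has characteristic function $\exp\{\ell-t^2(2\alpha^2+\beta^2)/2\}$. Its modulus is

$$(1+4t^2\alpha^2)^{-1/4}\exp\Big\{-\frac{t^2\beta^2}{2(1+4t^2\alpha^2)}\Big\},\tag{17}$$

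which is nonincreasing in $|t|$. Put

$$\psi(t)=\exp\Big\{-\sigma^2t^2/2+\sum_l\ell(t;\alpha_l,\beta_l)\Big\},$$

so that $Ee^{\mathrm it\Pi_n^*}=\psi(t)e^{-t^2\|K\|_2^2}$. Let $R=(I-2\mathrm itK)^{-1}$. Then $\|R\|\le1$ and $R=I+2\mathrm itKR$. Differentiation gives $\psi'=a\psi$, where

$$a(t)=-t\sigma^2-\mathrm it^2\{2\langle S,KRS\rangle+\langle S,KR^2S\rangle+4\operatorname{tr}K^3R\}.\tag{18}$$

We show that $\varphi(t)=Ee^{\mathrm itS}$ nearly satisfies the same equation.

*Step 1.* Let $\mathbf U$ be a series with $N(\mathbf U)<\infty$, and form $T$ and $\Gamma$ with $\mathbf U'=\mathbf S$. By (14) and Taylor's formula,

$$|E[Ue^{\mathrm itS}]-\mathrm itE[Te^{\mathrm itS}]|\le t^2\sum_{s,j}\|\Delta_{j,s}U_j^s\|_4\|\Delta_{j,s}S\|_4^2.$$

Let $\|r\|_3$ be the $\ell^3$ norm of $(r_j)$. By Lemma 1(3), the sequence $(\|\Delta_{j,s}U_j^s\|_4)_j$ has $\ell^3$ norm at most $C2^{s/2}|\mathbf U^s|_4\|r\|_3$. By Lemma 1(4) and Young's inequality, $(\|\Delta_{j,s}S\|_4)_j$ has $\ell^3$ norm at most

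$$C\sum_{s'}2^{s'/2}\,2^{\max(s,s')}A_{s',4}\|r\|_3\le C2^s\|r\|_3.$$

By (3), $\|r\|_3^3\le\rho_n$. Hölder's inequality and (16) therefore give

$$|E[(U-\mathrm it\Gamma)e^{\mathrm itS}]|\le C(1+|t|)^2\rho_nN(\mathbf U).\tag{19}$$

*Step 2.* Choose

$$U=S+2\mathrm itQ_R+Ky,\qquad y=R(2\mathrm itS-4t^2Q_R+\mathrm itRS).$$

By Lemmas 1(1) and 2, $\|Q_R\|_2\le C$, so $\|y\|_2\le C(1+|t|)^2$. By Lemma 2, $U$ is the value of a series with $N(\mathbf U)\le C(1+|t|)^2$ and kernel $K+2\mathrm itKRK=KR$. For this series,

$$\Gamma=\langle U,S\rangle+2Q_R+2KU+KRS.$$

The definition of $y$ is equivalent to $y=2\mathrm itU+\mathrm itRS$. Substitution gives

$$U-\mathrm it\Gamma=S-\mathrm it\langle U,S\rangle,\qquad U=R(S+2\mathrm itQ_R+\mathrm itKRS).$$

In particular,

$$\langle U,S\rangle=\sigma^2+2\mathrm it\langle S,KRS\rangle+\mathrm it\langle S,KR^2S\rangle+2\mathrm it\langle Q_R,RS\rangle.$$

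Now $RS=S+K(2\mathrm itRS)$ is the value of a series with kernel $K$ and $N\le C(1+|t|)$. Lemma 1(2) and (13) give

$$|\langle Q_R,RS\rangle-2\operatorname{tr}K^3R|\le C(1+|t|)\rho_n.$$

Since $\varphi'(t)=\mathrm iE[Se^{\mathrm itS}]$, it follows from (18) and (19) that

$$|\varphi'(t)-a(t)\varphi(t)|\le C(1+|t|)^4\rho_n.\tag{20}$$

*Step 3.* By symmetry, take $t\ge0$. The logarithmic derivative of $Ee^{\mathrm it\Pi_n^*}$ is $a(t)-2t\|K\|_2^2$, and it has nonpositive real part by (17). By (20), $\varphi(t)e^{-t^2\|K\|_2^2}$ satisfies the same linear equation with an error of at most $C(1+t)^4\rho_n$. Variation of constants proves (9).

The logarithmic derivative of $Ee^{\mathrm it\Pi_n^0}$ is

$$a^0(t)=-2t\|K\|_2^2-4\mathrm it^2\operatorname{tr}K^3R.$$

It also has nonpositive real part. Moreover,

$$|a(t)-a^0(t)|\le t\,\big|\sigma^2-2\|K\|_2^2\big|+3t^2\sigma\|KS\|_2.$$

By (11), $[\mathbf S^s]_m\le CA_{s,4}\min(1,m\nu_n)$. Applying Lemma 1(2) to pairs of terms of $\mathbf S$ gives $|\sigma^2-2\|K\|_2^2|\le C\nu_n$. Applying it to $\mathbf S$ and the series for $Ky$, whose kernel is zero, gives $|\langle S,Ky\rangle|\le C\nu_n\|y\|_2$ for every $y$. Hence $\|KS\|_2\le C\nu_n$. Now (10) follows from (20) in the same way as (9). ∎

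### 6.4. Limit laws

The following lemma includes Proposition 1.

**Lemma 4.** *Assume (B1) or (B2). Then $\sigma+\|K\|_2\le C$. For every $\epsilon>0$ there are $m$ and $M$, independent of $n$, and real $m$-local forms with $|u_{jk}|\le Md_{jk}$ and $|b_{jk}|\le M|w_{jk}|$, such that*

$$\|S-U\|_2+\|K-B\|_2\le C\epsilon.$$

*Proof under (B1).* Lemma 1(1), (11) and (12) give the first assertion. They also allow us to choose $m=2^s$ so that the value and kernel of $\mathbf S^{[m]}$ are within $\epsilon$ of $S$ and $K$, and $m\delta(m,2)\le\epsilon$.

The entries $b_{jk}/w_{jk}$ of this form are conditional expectations of $H_{jk}(X_j,\tilde X_k)$, so their squares are uniformly integrable. Truncate them at a high level and center them in both arguments. For disjoint windows, define the new $u_{jk}$ by (L3).

For overlapping windows, truncate $H_{jk}(X_j,X_k)$ and $g_j(X_j)$ and form the corresponding summand of (2). Let the new $u_{jk}$ be its centered conditional expectation given the coordinates in the two windows.

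If the truncation level is high enough, every entry changes by at most $C\epsilon d_{jk}/m$ in $L^2$. Lemma 1(1) finishes the proof.

*Proof under (B2).* For a centered Hilbert-valued array $Y=(Y_j)$, put

$$\vartheta_Y(h)=\sup_{n,j}\|\Delta_{\{j-h\}}Y_j\|_4,\qquad\Theta_Y=\sum_h\vartheta_Y(h).$$

Expand $Y_k$ in martingale differences along $a\in\mathbb Z$. The $a$th difference has $L^4$ norm at most $\vartheta_Y(k-a)$. Burkholder's and Young's inequalities give $\|\sum_kw_{jk}Y_k\|_4\le Cr_j\Theta_Y$.

For two such arrays, resampling $\varepsilon_a$ therefore changes $\sum w_{jk}\langle Y_j,AY'_k\rangle$ in $L^2$ by at most

$$C\sum_jr_j\{\vartheta_Y(j-a)\Theta_{Y'}+\vartheta_{Y'}(j-a)\Theta_Y\}.$$

The Efron–Stein inequality $\operatorname{Var}f\le\frac12\sum_a\|\Delta_{\{a\}}f\|_2^2$ and Young's inequality give

$$\operatorname{Var}\sum_{j,k}w_{jk}\langle Y_j,AY_k'\rangle\le C\Theta_Y^2\Theta_{Y'}^2.\tag{21}$$

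Taking the pairs $(\varepsilon_a,\tilde\varepsilon_a)$ as innovations gives the same bound for the squared Hilbert–Schmidt norm of the corresponding kernel. With $Y_j=Y_j'=\phi(X_j)-E\phi(X_j)$, this proves the first assertion.

Let $Y_j^{[m]}$ be the conditional expectation of $Y_j$ given the coordinates in $I_{j,m}$. Then

$$\vartheta_{Y-Y^{[m]}}(h)\le2\min\Big\{\vartheta_Y(h),\sum_{|h'|\ge m}\vartheta_Y(h')\Big\},$$

so $\Theta_{Y-Y^{[m]}}\to0$ by dominated convergence. For fixed $m$, uniform integrability lets us truncate and recenter $Y_j^{[m]}$ with an arbitrarily small error in $L^4$, and hence in $\Theta$. This produces a bounded array $Y^\circ$ with $\Theta_{Y-Y^\circ}\le\epsilon$. Take $b_{jk}(x,y)=w_{jk}\langle Y_j^\circ(x),AY_k^\circ(y)\rangle$, let $u_{jk}$ be its centered diagonal, and apply (21). ∎

**Proof of Theorem 1.** Theorem 3 applies to the forms of Lemma 4, with constants that depend on $\epsilon$ but not on $n$. The expressions for $a(t)$ and $a^0(t)$ are Lipschitz in $(S,K)$ on bounded sets, uniformly for bounded $t$. This follows from $\|R\|\le1$ and the identity $R-R'=2\mathrm itR(K-K')R'$. Letting $n\to\infty$ and then $\epsilon\to0$ gives

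$$Ee^{\mathrm itS}-\psi(t)\to0\qquad\text{for every }t.\tag{22}$$

If $\nu_n\to0$, the same argument gives $Ee^{\mathrm itS}-Ee^{\mathrm it\Pi_n^0}\to0$. Both sequences are tight, so the second assertion follows.

For (7), it suffices to consider a subsequence along which $\sigma\to\bar\sigma$, $\alpha_l\to\bar\alpha_l$ and $\beta_l\to\bar\beta_l$ for every $l\ge1$. The set $\mathcal L=\{l:\bar\alpha_l\ne0\}$ is an initial segment of the positive integers. We have

$$|\ell(t;\alpha,\beta)|\le C|t|^3|\alpha|(\alpha^2+\beta^2),\qquad|\alpha_l|\le Cl^{-1/2},\qquad\sum_le_l\le C.$$

The tails of the sum defining $\psi$ are therefore uniformly small, and $\psi(t)$ converges to

$$\bar\psi(t)=\exp\Big\{-\bar\sigma^2t^2/2+\sum_{l\in\mathcal L}\ell(t;\bar\alpha_l,\bar\beta_l)\Big\}.$$

By (22), $|\bar\psi|\le1$. By (17), $\operatorname{Re}\ell\ge0$, and for $\alpha\ne0$ we have $t^{-2}\operatorname{Re}\ell\to(2\alpha^2+\beta^2)/2$ as $t\to\infty$. Fatou's lemma gives

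$$\sum_{l\in\mathcal L}(2\bar\alpha_l^2+\bar\beta_l^2)\le\bar\sigma^2.$$

It follows that $\gamma_l\to1$ for every $l\in\mathcal L$. Hence

$$Ee^{\mathrm it\Pi_n}=\exp\Big\{-\sigma^2t^2/2+\sum_l\ell(t;\gamma_l\alpha_l,\gamma_l\beta_l)\Big\}\to\bar\psi(t).$$

Thus $S$ and $\Pi_n$ have the same limit in law, namely

$$\sum_{l\in\mathcal L}\{\bar\alpha_l(Z_l^2-1)+\bar\beta_lZ_l\}+\bar\beta_0Z_0,\tag{23}$$

where $\bar\beta_0$ makes the variance equal to $\bar\sigma^2$. ∎

**Proof of Corollary 1.** The fourth cumulant of (23) is $48\sum_{l\in\mathcal L}\bar\alpha_l^2(\bar\alpha_l^2+\bar\beta_l^2)$. So (23) is $N(0,\bar\sigma^2)$ exactly when $\bar\alpha_1=0$. ∎

**Proof of Proposition 2.** Since $K$ annihilates constants, it suffices to bound $\langle\xi,K\xi\rangle$ for real centered $\xi$ with $\|\xi\|_2=1$.

For part 1, let $\xi^{(j)}$ be the conditional expectation of $\xi$ given the coordinates in $I_{j,2^s}$. Centered functions of disjoint windows are orthogonal, so $\sum_j\|\xi^{(j)}\|_2^2\le2^{s+1}$. The $s$th term of $\mathbf S$ contributes at most

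$$\tilde A_{s,2}\sum_{j,k}|w_{jk}|\,\|\xi^{(j)}\|_2\|\xi^{(k)}\|_2.$$

Sum over $s$ using (12).

For part 2, put $y_j=E[\xi Y_j]$, with $Y_j$ as in Lemma 4. Then

$$|\langle\xi,K\xi\rangle|=\Big|\sum_{j,k}w_{jk}\langle y_j,Ay_k\rangle\Big|\le\theta_n\|A\|\sum_j|y_j|^2.$$

By duality, $\sum|y_j|^2$ is at most the supremum of $\operatorname{Var}\sum\langle z_j,Y_j\rangle$ over $\sum|z_j|^2=1$. The Efron–Stein and Young inequalities bound this by $\Theta_Y^2$. Only second moments are needed in this argument.

For part 3, first choose $m$ so that the kernel of $\mathbf S^{[m]}$ is within $\epsilon$ of $K$. Replace $H$ by a finite part $H^\circ$ of its spectral expansion in $L^2(\mu\otimes\mu)$. By Lemma 1(1), this changes the kernel by at most $Cm\|H-H^\circ\|_{L^2(\mu\otimes\mu)}$, which we can make less than $\epsilon$. The argument for part 2 shows that the resulting operator has norm $O(\theta_n)$. ∎

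**Proof of Proposition 3.** *Part 1.* Along a subsequence, choose $j=j_n$ with $r_j\ge c$, where $0<c\le1$. Fix $p\le1/2$. Let $X_j$ equal $\pm p^{-1/2}$ with probability $p/2$ each, and 0 otherwise. Let all other $X_k$ be Rademacher. Then $\sigma^2\le2+w_{jj}^2/p$, and

$$D:=S-E[S\mid X_k,\,k\ne j]=w_{jj}(X_j^2-1)+2X_j\sum_{k\ne j}w_{jk}X_k.$$

Given $X_j\ne0$, the second moment of $D$ is

$$w_{jj}^2(p^{-1}-1)^2+4p^{-1}\sum_{k\ne j}w_{jk}^2\ \ge\ \frac{w_{jj}^2/p+c^2}{8p}.$$

Hence

$$\|S\|_4^2\ge\tfrac14\|D\|_4^2\ge\frac{w_{jj}^2/p+c^2}{32\sqrt p}\ge\frac{c^2}{64\sqrt p}\max(\sigma^2,1).$$

For small $p$ this exceeds $10\max(\sigma^2,1)$. On the other hand, Gaussian hypercontractivity gives $\|\Pi_n\|_4^2\le9\sigma^2$. Both $S$ and $\Pi_n$ have bounded eighth moments, so (7) would force their fourth moments to differ by $o(1)$. This is a contradiction.

*Part 2.* Put $a_s=\delta_{2^s}-\delta_{2^{s+1}}$. Then $\sum_{2^s>m}a_s\le\delta_m$ and $\sum_s2^sa_s=\infty$. For large $n$ we can therefore choose $0\le b_s\le a_s$ with $\sum_s2^sb_s=1$, supported on a finite set of scales. We can also arrange that the smallest scale tends to infinity and that the largest $2^s$, say $M$, is $o(n)$.

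Let $\varepsilon_a$ equal $\pm\sqrt n$ with probability $1/(2n)$ each, and 0 otherwise. Put

$$\zeta_{j,s}=2^{-s/2}\sum_{j-2^s<a\le j}\varepsilon_a,\qquad X_j=(\zeta_{j,s})_s,\qquad H_{jk}(X_j,X_k)=\sum_{s:\,2^s\le|j-k|}b_s\zeta_{j,s}\zeta_{k,s}.$$

In each coupling of Section 2.2, the two factors of every product are independent with unit variance. Hence $\delta(m,2)\le2\sum_{2^s>m}b_s\le2\delta_m$. The $L^2$ norms of the kernels are at most $\sum b_s\to0$, which gives uniform integrability.

Expanding gives $S=n^{-1}\sum_{a\ne a'}\lambda_{aa'}\varepsilon_a\varepsilon_{a'}$, with $0\le\lambda_{aa'}\le1$. The coefficient vanishes unless $a,a'\in(1-M,n]$. It equals 1 if $a,a'\in[1,n-M]$ and $|a-a'|\ge2M$. Thus $\sigma$ is bounded, and $S$ differs by $o(1)$ in $L^2$ from $n^{-1}\sum_{1\le a\ne a'\le n}\varepsilon_a\varepsilon_{a'}$.

This last variable converges in law to $(\sum_{h\le N}\eta_h)^2-N$, where $N$ is Poisson(1) and the $\eta_h$ are independent Rademacher variables. The limit is integer valued and nonconstant. Every subsequential limit of $\Pi_n$ has the form (23), by the tail estimate in the proof of Theorem 1. Such a variable is either constant or has no atoms, so (7) fails. ∎

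**Proof of Proposition 4.** We use the labels (A1), (A2), (A5) and (A7) of Zhou (2014). By (A1),

$$H(x,y)=L(x)L(y)\int g(s,t)e^{\mathrm i(sx+ty)}\,ds\,dt,\qquad\int(1+|(s,t)|^\eta)|g(s,t)|\,ds\,dt<\infty.$$

Put $\phi(x)=L(x)(e^{\mathrm isx},e^{\mathrm itx})$ in the real Hilbert space $L^2(|g|;\mathbb C^2)$. Then $H$ is a bounded real bilinear form in $\phi(x)$ and $\phi(y)$, which we may symmetrize. Being degenerate, $H$ equals its centered version. By (A1) and (A2),

$$|\phi(x)-\phi(x')|\le C|x-x'|\{1+|L'(x)|+|L'(x')|\}+C|L(x)||x-x'|^{\eta/2}.$$

The variables $L(X_j)$ and $L'(X_j)$ are bounded in $L^{8+4\epsilon}$. By (A5), $\|X_j-X'_{j,m}\|_4$ decays geometrically. Hence $\phi(X_j)-\phi(X'_{j,m})$ decays geometrically in $L^2$, and by interpolation also in $L^8$. This gives (B2). It also gives geometric decay of $\delta(m,4)$, by Cauchy–Schwarz, and of $\tilde\delta(m,8)$, by independence. So (B4) holds.

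The first part of (A7) says that the norm of the last row of $W$, plus the norms of all successive row differences, tends to zero. Hence $\max_jr_j\to0$.

The second part says that $\sum_j\kappa_j\to0$, where $\kappa_j^2=\sum_{|k-j|\le h_n}(w_{jj}-w_{jk})^2$ and $h_n$ is a power of $\log n$. Since $\lfloor h_n\rfloor w_{jj}^2\le2r_j^2+2\kappa_j^2$, we get $\sum_jw_{jj}^2\to0$. Therefore $\sum_{|j-k|\le m}w_{jk}^2\to0$ for each fixed $m$. By (3), $\nu_n\to0$. ∎

## References

Bhattacharya, B. B., Das, S., Mukherjee, S. and Mukherjee, S. (2022). Fluctuations of quadratic chaos. arXiv:2203.02850.

Borovkova, S., Burton, R. and Dehling, H. (2001). Limit theorems for functionals of mixing processes with applications to U-statistics and dimension estimation. *Trans. Amer. Math. Soc.* **353**.

Cai, Z.-J., Shao, Q.-M. and Zhang, Z.-S. (2026). Refined Berry–Esseen bounds under local dependence. arXiv:2602.02217.

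Chatterjee, S. (2008). A new method of normal approximation. *Ann. Probab.* **36**.

Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). *Normal Approximation by Stein's Method.* Springer.

de Jong, P. (1987). A central limit theorem for generalized quadratic forms. *Probab. Theory Related Fields* **75**.

Döbler, C. (2023). The Berry–Esseen bound in de Jong's CLT. arXiv:2307.03189.

Götze, F. and Tikhomirov, A. (2002). Asymptotic distribution of quadratic forms and applications. *J. Theoret. Probab.* **15**.

Hsing, T. and Wu, W. B. (2004). On weighted U-statistics for stationary processes. *Ann. Probab.* **32**.

Jirak, M. and Wu, W. B. (2026). Uniform and nonuniform Berry–Esseen bounds for Studentized sums and U-statistics under weak dependence. arXiv:2612.09246.

Lee, J. and Subba Rao, S. (2017). A note on general quadratic forms of nonstationary stochastic processes. *Statistics* **51**.

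Leucht, A. (2012). Degenerate U- and V-statistics under weak dependence: Asymptotic theory and bootstrap consistency. *Bernoulli* **18**.

Liu, C., Liu, S.-H., Shao, Q.-M., Shi, H. and Xu, J.-Y. (2026). Berry–Esseen bounds for degenerate U-statistics. arXiv:2612.30656.

Liu, W. and Wu, W. B. (2010). Asymptotics of spectral density estimates. *Econometric Theory* **26**.

Privault, N. and Serafin, G. (2022). Berry–Esseen bounds for functionals of independent random variables. *Electron. J. Probab.* **27**.

Rotar', V. I. (1979). Limit theorems for polylinear forms. *J. Multivariate Anal.* **9**.

Shao, Q.-M. and Zhang, Z.-S. (2019). Berry–Esseen bounds of normal and nonnormal approximation for unbounded exchangeable pairs. *Ann. Probab.* **47**.

Tikhomirov, A. N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. *Theory Probab. Appl.* **25**.

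Wu, W. B. (2005). Nonlinear system theory: Another look at dependence. *Proc. Natl. Acad. Sci. USA* **102**.

Wu, W. B. and Shao, X. (2007). A limit theorem for quadratic forms and its applications. *Econometric Theory* **23**.

Zhou, Z. (2014). Inference of weighted V-statistics for nonstationary time series and its applications. *Ann. Statist.* **42**, 87–114.
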